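\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short proof of local non-collapsing]{A short proof of local non-collapsing of volume for the Lagrangian mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E10, 53D12, 53C38}
\keywords{Lagrangian mean curvature flow, almost calibrated, non-collapsing, translating solitons}

\begin{abstract}
We give a short proof of Smoczyk's two-sided volume estimate for measurable sets under the reparametrized mean curvature flow of almost calibrated Lagrangians. The holomorphic volume form pulls back to a closed form on space-time. Its real part yields the lower bound, and its imaginary part yields the upper bound after one integration by parts. We also shorten the proofs of the two accompanying theorems on translating solitons.
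\end{abstract}

\maketitle

\section{Introduction}

Let $(N,J,g_N)$ be a Calabi-Yau manifold of complex dimension $m$, with parallel holomorphic volume form $\Psi$. On an oriented Lagrangian immersion $F:M\to N$ with induced volume form $d\mu$, the form $\Psi$ has unit length \cite{HL}, so that
\begin{equation}\label{eq angle}
F^*\Psi=e^{i\alpha}d\mu .
\end{equation}
The function $\alpha$ is the \textit{Lagrangian angle}. Adding a constant to $\alpha$ amounts to multiplying $\Psi$ by a complex number of modulus one. The immersion is \textit{almost calibrated} if $\cos\alpha>0$ for a suitable choice of this number. We fix that choice, and along a flow we define $\alpha$ by \eqref{eq angle} at all times. Throughout, $M$ has no boundary and is connected; in Theorem A one may otherwise treat each component separately.

Almost calibrated Lagrangians form no type-I singularities under the mean curvature flow \cite{Wang,ChenLi}, and the same is true whenever the Maslov class vanishes \cite{Neves}. As a tool for studying the remaining singularities, Smoczyk proved that after a tangential reparametrization no part of such a Lagrangian can collapse in volume. This is the main theorem of \cite{Sm}.

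\begin{thma}[Smoczyk]
Let $M$ be compact and let $F:M\times[0,T)\to N$ be a smooth family of Lagrangian immersions into a Calabi-Yau manifold such that
\begin{equation}\label{eq flow}
\partial_tF=H-\tan\alpha\cdot JH,\tag{$\ast$}
\end{equation}
where $H$ is the mean curvature vector. Assume that
$$\epsilon:=\min_{M\times\{0\}}\cos\alpha>0.$$
Then the measures $\vol_t$ induced by $F_t=F(\cdot,t)$ satisfy
$$\epsilon\vol_0(\Omega)\le\vol_t(\Omega)\le\frac1\epsilon\vol_0(\Omega)$$
for all measurable $\Omega\subset M$ and all $t\in[0,T)$.
\end{thma}

The proof in \cite{Sm} rests on the fact that $\cos\alpha\,d\mu$ does not depend on time. To reach it, the evolution equations of $dF$, the metric, the volume form, the second fundamental form, the mean curvature form and the angle are derived in turn, using a commutation of covariant derivatives and the Ricci flatness of $N$. The conservation law then appears as a cancellation, and the parabolic maximum principle completes the argument.

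We replace all of this by one formula. Linear algebra shows that on $M\times[0,T)$
$$F^*\Psi=(1+iw)\lambda+i\,dt\wedge\iota_{\nabla w}\lambda,
\qquad \lambda:=\cos\alpha\,d\mu,\quad w:=\tan\alpha .$$
This form is closed. Its real part says that $\lambda$ is constant in time, and its imaginary part is a heat equation for $w$ in divergence form with respect to $\lambda$. Theorem A then follows from Stokes' theorem. In particular, the usual evolution equations for $\alpha$ and $d\mu$ under the mean curvature flow are not needed.

Two earlier ideas lie behind the argument. Thomas and Yau \cite[Lemma 2.3]{TY} obtained the variations of $\alpha$ and $d\mu$ under a normal Hamiltonian deformation by applying Cartan's formula to $\Psi$ and separating real and imaginary parts. Solomon \cite[Section 5]{So} introduced the \textit{horizontal lifts} of an exact path of almost calibrated Lagrangians. These have velocity $-J\nabla h-\tan\alpha\,\nabla h$, where $h$ is the Hamiltonian, and they preserve the pull-back of $\operatorname{Re}\Psi$. For $h=-\alpha$ this velocity is that of \eqref{eq flow}, so the real half of our computation is an instance of Solomon's observation. What we add is this identification, together with the use of the imaginary half to finish the proof. None of these results is assumed below.

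\begin{example}
Take $m=1$ and $\Psi=dx+i\,dy$. An almost calibrated curve is a graph $y=y(x,t)$, and $\lambda=dx$, $w=y_x$. The flow \eqref{eq flow} moves points vertically by $y_t=y_{xx}/(1+y_x^2)$. Theorem A expresses that the length element $\sqrt{1+y_x^2}\,dx$ stays between $dx$ and $dx/\epsilon$. Our proof shows that this picture is valid in every dimension, with $\lambda$ in place of $dx$ and $w$ in place of the slope.
\end{example}

The paper \cite{Sm} contains two further theorems, independent of Theorem~A. They concern Lagrangian \textit{translating solitons} $F:M\to\C^m$, for which $H=V^\perp$ with a constant unit vector $V$. We assume that $0\in F(M)$ and set
$$x:=\langle -JV,F\rangle,\qquad u:=\langle V,F\rangle .$$
The \textit{grim reaper} $\Gamma$ is the curve $u=-\log\cos x$, $|x|<\pi/2$, in the complex line $\C V$.

\begin{thmb}[Smoczyk]
On a complete Lagrangian translating soliton through the origin, $x$ is a Lagrangian angle, and the following are equivalent.
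\begin{enumerate}[\rm (a)]
\item $F+tV$ solves \eqref{eq flow} with $\alpha=x$.
\item $e^u\cos x$ has a local maximum or a local minimum.
\item $e^u\cos x$ is constant.
\item The soliton is the product of $\Gamma$ and a minimal Lagrangian $\Sigma$ in $\C^{m-1}$.
\end{enumerate}
\end{thmb}

\begin{thmc}[Smoczyk]
If a complete Lagrangian translating soliton through the origin has bounded second fundamental form and $\inf_M\cos x>0$, then $\sup_Mu=\infty$ and $\inf_Mu=-\infty$.
\end{thmc}

Versions of both results beyond the Lagrangian setting were recently obtained by M{\o}ller, Savas-Halilaj and Smoczyk \cite{MSS}. In Section \ref{sec trans} we prove Theorems B and C by the strategy of \cite{Sm}, with two shortcuts. The splitting in Theorem B comes from an explicit tangent vector field, which makes the Hessian computations unnecessary. In Theorem C a different normalization of the test function turns a chain of estimates into one identity.

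\section{Basic notations}

We identify $TM$ with its image under $dF$. The symbols $\nabla$, $\Div$ and $\Delta$ refer to the induced metric, and $\iota$ denotes the interior product. Complex numbers act on $TN$ by $(a+ib)X=aX+bJX$. Since $\Psi$ has type $(m,0)$, it is complex linear in each argument. Hence \eqref{eq angle} gives
\begin{equation}\label{eq linear}
\Psi(cX,\cdot,\dots,\cdot)|_{TM}=c\,e^{i\alpha}\,\iota_Xd\mu
\qquad\text{for }c\in\C,\ X\in TM.
\end{equation}

The only other fact we use is the classical formula
\begin{equation}\label{eq H}
H=J\nabla\alpha ,
\end{equation}
which in \cite{Sm} is built into the definition of $\alpha$. We recall the standard proof (cf.\ \cite[Lemma 2.1]{TY}). Let $A$ be the second fundamental form and let $e_1,\dots,e_m$ be an oriented orthonormal frame of $M$ whose covariant derivatives vanish at $p$. Differentiating $e^{i\alpha}=\Psi(e_1,\dots,e_m)$ in a direction $v\in T_pM$, we find
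$$ie^{i\alpha}d\alpha(v)=\sum_k\Psi(e_1,\dots,A(v,e_k),\dots,e_m)
=ie^{i\alpha}\sum_k\langle A(v,e_k),Je_k\rangle .$$
On a Lagrangian $\langle A(\cdot,\cdot),J\cdot\rangle$ is totally symmetric, so the last sum equals $\langle H,Jv\rangle$. This is \eqref{eq H}.

\section{Variation of the holomorphic volume form}

Let $F$ be as in Theorem A. For \eqref{eq flow} to be defined, $\cos\alpha$ must not vanish, so it stays positive by continuity. Thus $\lambda=\cos\alpha\,d\mu$ is a volume form at each time, $w=\tan\alpha$ is smooth, and $F_t^*\Psi=(1+iw)\lambda$.

\begin{lemma}\label{lemma}
Under the flow \eqref{eq flow},
\begin{equation}\label{eq key}
\partial_t\lambda=0\qquad\text{and}\qquad(\partial_tw)\,\lambda=d(\iota_{\nabla w}\lambda),
\end{equation}
where $d$ is the exterior derivative on $M$.
\end{lemma}

\begin{proof}
By \eqref{eq H} and $\nabla\alpha=\cos^2\alpha\,\nabla w$, the velocity is
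$$\partial_tF=(i+\tan\alpha)\nabla\alpha=ie^{-i\alpha}\cos\alpha\,\nabla w .$$
Therefore \eqref{eq linear} gives $\Psi(\partial_tF,\cdot,\dots,\cdot)|_{TM}=i\,\iota_{\nabla w}\lambda$. In other words, on $M\times[0,T)$,
$$F^*\Psi=(1+iw)\lambda+i\,dt\wedge\iota_{\nabla w}\lambda .$$
This form is closed because $\Psi$ is, which means that
$$\partial_t\bigl((1+iw)\lambda\bigr)=i\,d(\iota_{\nabla w}\lambda).$$
Now take real and imaginary parts.
\end{proof}

\noindent\textbf{Proof of Theorem A.}
By \eqref{eq key} and Stokes' theorem, for every even integer $p\ge2$,
$$\frac{d}{dt}\int_Mw^p\lambda=p\int_Mw^{p-1}d(\iota_{\nabla w}\lambda)
=-p(p-1)\int_Mw^{p-2}|\nabla w|^2\lambda\le0 .$$
Taking $p$-th roots of the integrals $\int_Mw^p\lambda$ and letting $p\to\infty$, we see that $\max_M|w|$ does not increase. So $\cos\alpha=(1+w^2)^{-1/2}$ remains in $[\epsilon,1]$, and
$$\int_\Omega\lambda\le\vol_t(\Omega)\le\frac1\epsilon\int_\Omega\lambda
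\qquad\text{for all }t\in[0,T).$$
As $\lambda$ does not depend on time, it follows that $\epsilon\vol_s(\Omega)\le\vol_t(\Omega)$ for any two times $s,t$. The cases $s=0$ and $t=0$ are the two assertions.\hfill$\square$

\begin{remark}
Lemma \ref{lemma} is local. Hence the lower bound also holds for noncompact $M$ with $\cos\alpha\ge\epsilon$ initially, and so does the upper bound if $\cos\alpha\ge\epsilon$ is known along the flow. This covers the extension to complete submanifolds in \cite[Remark 1.1]{Sm}.
\end{remark}

\section{Translating solitons}\label{sec trans}

Let $F:M\to\C^m$ be a Lagrangian translating soliton through the origin and put $E:=-JV$. Since $J$ interchanges tangent and normal spaces, $\nabla x=E^\top=-JV^\perp=-JH$. By \eqref{eq H}, $x$ is therefore a Lagrangian angle. The decompositions of $V$ and $E$ into tangent and normal parts are
\begin{equation}\label{eq split}
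V=\nabla u+J\nabla x,\qquad E=\nabla x-J\nabla u .
\end{equation}
From $|V|=1$ and $\Delta F=H=J\nabla x$ we obtain
\begin{equation}\label{eq lap}
|\nabla u|^2+|\nabla x|^2=1,\qquad\Delta u=|\nabla x|^2,\qquad\Delta x=-\langle\nabla u,\nabla x\rangle .
\end{equation}
Consequently $f:=e^u\cos x$ satisfies
\begin{equation}\label{eq f}
e^{-u}\nabla f=\cos x\,\nabla u-\sin x\,\nabla x,\qquad\Div(e^{-u}\nabla f)=0 .
\end{equation}

\medskip
\noindent\textbf{Proof of Theorem B.}
If $f$ is constant, then $f\equiv1$ and $|x|<\pi/2$, because $M$ is connected and $0\in F(M)$. Wherever $\cos x\ne0$, we have
$$V-(H-\tan x\cdot JH)=\nabla u-\tan x\,\nabla x=\nabla f/f .$$
This proves (a)$\Leftrightarrow$(c). The implications (d)$\Rightarrow$(c)$\Rightarrow$(b) are trivial.

Assume (b). By \eqref{eq f} and the strong maximum principle, $f$ equals a constant $c$ near the extremum. A solution of a linear second order elliptic equation with smooth real coefficients on a connected manifold vanishes identically if it vanishes on a nonempty open set \cite{Ar}. Applied to $f-c$, this gives (c).

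Assume (c), and consider the unit vector field
$$W:=\cos x\,E+\sin x\,V,$$
which takes values in $\C V$. By \eqref{eq split} and \eqref{eq f} its normal part is $-e^{-u}J\nabla f=0$. So $W$ is tangent to $M$, and its flow exists for all time since $M$ is complete. Along a flow line $x'=\cos x$, so each flow line crosses $\Sigma:=\{x=0\}$ exactly once, and transversally. The flow thus identifies $M$ with $\R\times\Sigma$.

Along a flow line the component of $F$ in $(\C V)^\perp=\C^{m-1}$ is constant, while the component in $\C V$ runs through $\Gamma$ with unit speed, because $f\equiv1$. Hence $F$ is the product of $\Gamma$ and the immersion $F|_\Sigma:\Sigma\to\C^{m-1}$, which is Lagrangian because $F$ is. Finally, $V=\sin x\,W+\cos x\,JW$ shows that $H=\cos x\,JW$ lies in $\C V$. The mean curvature vector of $\Sigma$ is the $\C^{m-1}$-component of $H$, so it vanishes. This is (d).\hfill$\square$

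\medskip
We will use Omori's maximum principle \cite{Om} in the following form. If $M$ is complete with sectional curvature bounded below, and $\psi\in C^\infty(M)$ is bounded below, then there are points $p_k\in M$ with
\begin{equation}\label{eq omori}
|\nabla\psi|(p_k)\to0,\qquad\liminf_{k\to\infty}\Delta\psi(p_k)\ge0 .
\end{equation}

\medskip
\noindent\textbf{Proof of Theorem C.}
By the Gauss equation the sectional curvature is bounded, so Omori's principle applies. Since $|\nabla u|\le1$, we may replace $\Delta$ in \eqref{eq omori} by $L:=\Delta+\langle\nabla u,\nabla\,\cdot\,\rangle$. By \eqref{eq lap} we have $Lu=1$ and $Lx=0$. In particular $-u$ cannot be bounded below, so $\sup_Mu=\infty$.

Since $x$ vanishes somewhere and $\inf_M\cos x>0$, there is $\sigma>1$ with $\sigma\sup_M|x|<\pi/2$. The function
$$\psi:=u+\frac1\sigma\log\cos(\sigma x)$$
differs from $u$ by a bounded function. We have $\nabla\psi=\nabla u-\tan(\sigma x)\nabla x$ and
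$$L\psi=1-\sigma\bigl(1+\tan^2(\sigma x)\bigr)|\nabla x|^2
=1-\sigma\bigl(|\nabla x|^2+|\nabla u-\nabla\psi|^2\bigr).$$
By \eqref{eq lap}, $L\psi\to1-\sigma<0$ along every sequence on which $|\nabla\psi|\to0$. Hence $\psi$ is not bounded below, and neither is $u$.\hfill$\square$

\end{document}
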